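\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title[Undecidable identities]{Undecidable identities involving
Bernoulli and Euler polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B68; Secondary 03D35, 05A19, 11U05, 33F10}

\begin{document}

\begin{abstract}
We show that no algorithm decides identities between terminating sums of
factorials and Bernoulli or Euler polynomials, and that some true identities
of this kind are unprovable in ZFC if ZFC is consistent. Congruences to any
fixed modulus are undecidable even when all limits of summation are linear.
For inequalities and convergent series, Bernoulli numbers alone suffice.
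Nested terminating sums give exactly the arithmetically definable functions.
\end{abstract}

\maketitle

\section{Introduction}

The Bernoulli polynomials $B_n(x)$ and the Euler polynomials $E_n(x)$ have the
generating functions
\[
\frac{ze^{xz}}{e^z-1}=\sum_{n=0}^\infty B_n(x)\frac{z^n}{n!},\qquad
\frac{2e^{xz}}{e^z+1}=\sum_{n=0}^\infty E_n(x)\frac{z^n}{n!},
\]
and $B_n=B_n(0)$ is the $n$th Bernoulli number. We write
$\N=\{0,1,2,\ldots\}$ and put $0^0=1$.

Identities for these numbers are often much easier to check than to prove.
Miki \cite{Mi} established
\begin{equation}\label{miki}
\sum_{k=2}^{n-2}\frac{B_kB_{n-k}}{k(n-k)}
-\sum_{k=2}^{n-2}\binom nk\frac{B_kB_{n-k}}{k(n-k)}
=\frac{2B_n}n\sum_{k=1}^n\frac1k\qquad(n\geqslant4)
\end{equation}
in 1978 through congruences modulo large primes. Matiyasevich \cite{Ma3}
discovered companions of \eqref{miki} by computer experiment. Gessel \cite{Ge}
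derived \eqref{miki} from Stirling numbers, and Dunne and Schubert \cite{DS}
from a computation in quantum field theory. Pan and Sun \cite{PS,SP} lifted
these identities to Bernoulli and Euler polynomials and proved them by one
uniform method, based on differences and derivatives.

Is there a method which settles all identities in Bernoulli and Euler
polynomials? For hypergeometric sums there is the theory of Wilf and Zeilberger
\cite{WZ}, and equality of multiple binomial sums is decidable \cite{BLS}.
Congruences for diagonals of rational functions are decided by finite automata
\cite{RY}. Summation algorithms were extended to Abel-type sums by Majewicz
\cite{Mj}, to Stirling numbers by Kauers \cite{Ka}, and to Bernoulli and Euler
polynomials by Chen and Sun \cite{CS}. Chyzak, Kauers and Salvy \cite{CKS}
unified these extensions; see also the survey \cite{CK}. These algorithms prove
many identities, but they need enough free parameters and are not decision
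procedures. In this paper we show that a general decision procedure does not
exist.

We first describe our sums. A \emph{linear form} is a polynomial of degree at
most one with integer coefficients. A \emph{term} is a rational constant times
finitely many factors
\begin{equation}\label{term}
c^L,\qquad L!,\qquad \frac1{L!},\qquad B_L(M),
\end{equation}
where $c\in\Q$, and $L,M$ are linear forms. A \emph{Bernoulli sum} is a function
of $\mathbf n\in\N^s$, given as a sum of finitely many expressions
\[
\sum_{k_1=0}^{L_1}\cdots\sum_{k_t=0}^{L_t}T(\mathbf n,k_1,\ldots,k_t)
\qquad(t\geqslant0).
\]
Here $T$ is a term and $L_i$ is a linear form in $\mathbf n,k_1,\ldots,k_{i-1}$.
The range may be cut down by finitely many linear inequalities in all the
variables, and these always include $L\geqslant0$ for each factor \eqref{term}
of $T$. We call a Bernoulli sum \emph{pure} if $M=0$ throughout, so that only
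Bernoulli numbers occur. Thus \eqref{miki} states that a pure Bernoulli sum
vanishes. The polynomial identities in Theorems 1.1 and 1.2 of \cite{PS} also
state that certain Bernoulli sums vanish, once powers of $x-y$ are cleared and
$x,y$ are taken in $\N$.

\begin{theorem}\label{t1}
From any $D\in\Z[x_1,\ldots,x_r]$ one can effectively construct a Bernoulli sum
$F(m,n)$ with the following properties.

{\rm(i)} $F(m,n)=F(m,m^2)$ whenever $n\geqslant m^2$.

{\rm(ii)} The identity
\begin{equation}\label{id1}
F(m,m^2)=0\qquad(m=0,1,2,\ldots)
\end{equation}
holds if and only if $D$ has no zero in $\N^r$.
\end{theorem}

By the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{Ma2}),
no algorithm decides whether a given polynomial with integer coefficients has a
zero in nonnegative integers. We refer to this as the DPRM theorem.

\begin{corollary}\label{c1}
No algorithm decides whether a given Bernoulli sum $F$ satisfies \eqref{id1}.
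Neither does any algorithm decide whether
\begin{equation}\label{id2}
\sum_{k\geqslant0}G(m,k)=0\qquad(m=0,1,2,\ldots),
\end{equation}
where $G$ is a given Bernoulli sum known to vanish for $k>m^2$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{t1} and the DPRM theorem. For the
second, take $G(m,0)=F(m,0)$ and $G(m,k)=F(m,k)-F(m,k-1)$ for $k>0$.
\end{proof}

Nothing nonlinear is written in the limits or indices of \eqref{id2}. The outer
sum has a natural boundary, as is usual in the Wilf--Zeilberger theory.

\begin{corollary}\label{c2}
{\rm(i)} There is no computable bound $N(F)$ such that \eqref{id1} follows from
its instances with $m\leqslant N(F)$.

{\rm(ii)} Let $\mathcal T$ be a consistent, recursively axiomatized theory
containing Peano arithmetic. Then some true identity \eqref{id1} cannot be proved
in $\mathcal T$. In particular this applies to ZFC, if it is consistent.
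\end{corollary}

\begin{proof}
A bound as in (i) would decide \eqref{id1}. For (ii), note that a false identity
\eqref{id1} is refuted by a finite computation, so $\mathcal T$ proves no false
one. If $\mathcal T$ proved all the true ones, we could decide \eqref{id1} by
searching simultaneously for a proof and for a counterexample.
\end{proof}

Here is a concrete illustration of (i). Define the Stirling numbers $s(k,l)$ by
$k!\binom xk=\sum_ls(k,l)x^l$, and put
\[
S_j(m)=\frac{B_{j+1}(m+1)-B_{j+1}(1)}{j+1}=\sum_{x=1}^mx^j .
\]
The convolution formula
\begin{equation}\label{pell}
\sum_{k\geqslant0}\frac{(-1)^k}{k!}\sum_{l=0}^ks(k,l)
\sum_{\substack{i,j\geqslant0\\ i+j\leqslant2l}}
\frac{(-1)^i\,61^j\,(2l)!}{i!\,j!\,(2l-i-j)!}\,S_{2i}(m)S_{2j}(m)=0
\end{equation}
is true for every $m<1766319049$ and false for $m=1766319049$. Indeed, its $k$th
summand is $(-1)^k\sum_{x,y=1}^m\binom{(x^2-61y^2-1)^2}k$. So the sum terminates,
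and it counts the solutions of $x^2-61y^2=1$ with $1\leqslant x,y\leqslant m$.
The least positive solution is $(1766319049,\,226153980)$.

For congruences we need neither the square in \eqref{id1} nor the unbounded sum
in \eqref{id2}.

\begin{theorem}\label{t2}
Fix an integer $q>1$. From any $D\in\Z[x_1,\ldots,x_r]$ one can effectively
construct an integer-valued Bernoulli sum $a(n)$ in one variable such that
\begin{equation}\label{cong}
a(n)\equiv0\pmod q\qquad(n=0,1,2,\ldots)
\end{equation}
if and only if $D$ has no zero in $\N^r$.
\end{theorem}

\begin{corollary}\label{c3}
No algorithm decides whether a given integer-valued Bernoulli sum $a(n)$ is
always even. No algorithm decides whether a given Bernoulli sum takes only
integer values.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t2} with $q=2$ and the DPRM theorem, and consider $a(n)$ and
$a(n)/2$.
\end{proof}

Theorems \ref{t1} and \ref{t2} and their corollaries remain true if the factor
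$B_L(M)$ in \eqref{term} is replaced by $E_L(M)$, by the power $M^L$, or by the
Stirling number $S(L,M)$ of the second kind; see the remark after Lemma \ref{l1}.
So they apply to each of the functions treated in \cite{Mj,Ka,CS}.

Our third theorem concerns convolutions of Bernoulli numbers, such as those in
\eqref{miki}.

\begin{theorem}\label{t3}
From any $D\in\Z[x_1,\ldots,x_r]$ one can effectively construct pure Bernoulli
sums $u(n)$ and $w(n)$, with $\sum_{n=0}^\infty|w(n)|<\infty$, for which the
following statements are equivalent.

{\rm(a)} $D$ has no zero in $\N^r$.

{\rm(b)} $u(n)>0$ for all $n\in\N$.

{\rm(c)} $u(n)>0$ for all sufficiently large $n$.

{\rm(d)} $\sum_{n=0}^\infty w(n)=0$.

\noindent Hence each of {\rm(b)}, {\rm(c)} and {\rm(d)} is undecidable for pure
Bernoulli sums.
\end{theorem}

One natural case is not settled here. We do not know whether the identical
vanishing of a Bernoulli sum itself, with all limits linear, is decidable.

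Reductions from Hilbert's tenth problem to identity problems go back to
Richardson \cite{Ri}, whose expressions contain the sine and the absolute value.
Undecidability for expressions containing division with remainder is studied in
\cite{IPS}. Our terms contain none of these functions. The use of binomial
coefficients modulo a prime to read digits, and of a power of that prime as a
base for coding, follows Jones and Matiyasevich \cite{JM}.

Theorems \ref{t1}--\ref{t3} are proved in Section 2. In Section 3 we determine
all the functions that can be obtained by nesting terminating sums.

\section{Proofs of Theorems 1.1--1.3}

We write $[\,\cdot\,]$ for the truth value, $1$ or $0$, of a statement.

\begin{lemma}\label{l1}
{\rm(i)} Bernoulli sums are effectively closed under addition, multiplication,
restriction by a linear inequality, substitution of a linear form for a variable
(where that form is nonnegative), and summation of a variable from $0$ to a
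linear form in the other variables. The same holds for pure Bernoulli sums.

{\rm(ii)} If $P\in\Z[x_1,\ldots,x_r]$, then $P(\mathbf x)^k$ is a Bernoulli sum
in $(\mathbf x,k)\in\N^{r+1}$.
\end{lemma}

\begin{proof}
(i) This is immediate from the definition. To multiply two sums, give them
disjoint sets of summation variables.

(ii) The difference equation of the Bernoulli polynomials reads
\begin{equation}\label{power}
x^k=\frac{k!}{(k+1)!}\bigl(B_{k+1}(x+1)-B_{k+1}(x)\bigr),
\end{equation}
so $x^k$ is a Bernoulli sum in $(x,k)$. If
$P=\sum_{i=1}^tc_i\prod_{j=1}^rx_j^{e_{ij}}$, then
\[
P(\mathbf x)^k=\sum_{l_1+\cdots+l_t=k}\frac{k!}{l_1!\cdots l_t!}
\prod_{i=1}^tc_i^{l_i}\prod_{j=1}^rx_j^{e_{1j}l_1+\cdots+e_{tj}l_t}.
\]
All the exponents are linear forms, and (i) applies.
\end{proof}

Formula \eqref{power} is the only property of $B_k(x)$ used for Theorems
\ref{t1} and \ref{t2}. It may be replaced by either of
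\[
x^k=\frac{E_k(x+1)+E_k(x)}2,\qquad
x^k=\sum_{0\leqslant l\leqslant\min(k,x)}S(k,l)\frac{x!}{(x-l)!}.
\]

The next lemma is the key step. It produces binomial coefficients with a
nonlinear upper entry from sums whose limits and indices are all linear. Formula
\eqref{schl} is a form of Schl\"omilch's classical expression for the Stirling
numbers of the first kind (cf.\ \cite[Chapter V]{Co}).

\begin{lemma}\label{l2}
For $k\in\N$ we have the polynomial identity
\begin{equation}\label{schl}
\binom{y-1}k=\sum_{0\leqslant j\leqslant h\leqslant i\leqslant k}
(-1)^j\binom{k+i}i\binom ih\binom hj\frac{(y+j)^{k+h}}{(k+h)!}.
\end{equation}
Consequently $\binom{P(\mathbf x)}k$ is a Bernoulli sum in $(\mathbf x,k)$ for
every $P\in\Z[x_1,\ldots,x_r]$.
\end{lemma}

\begin{proof}
Put $g(z)=(e^z-1)/z$. The substitution $t=e^z-1$ gives
\[
\binom{y-1}k=\operatorname*{Res}_{t=0}\frac{(1+t)^{y-1}}{t^{k+1}}
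=\operatorname*{Res}_{z=0}\frac{e^{yz}}{(e^z-1)^{k+1}},
\]
which is the coefficient of $z^k$ in $e^{yz}g(z)^{-k-1}$. As $g(0)=1$, we have
\[
g(z)^{-k-1}\equiv\sum_{i=0}^k\binom{k+i}i(1-g(z))^i\pmod{z^{k+1}}.
\]
Also
\[
(1-g(z))^i=\sum_{h=0}^i\binom ih z^{-h}\sum_{j=0}^h(-1)^j\binom hje^{jz}.
\]
Multiplying by $e^{yz}$ and taking the coefficient of $z^k$, we get \eqref{schl}.
Now put $y=P(\mathbf x)+1$ and apply Lemma \ref{l1} to the polynomial
$P(\mathbf x)+1+j$ in the variables $\mathbf x$ and $j$.
\end{proof}

\begin{lemma}\label{l3}
The function
\[
\delta(a,b,c;n)=\sum_{k=c}^n(-1)^{k-c}\binom kc\binom{ab}k
\]
is a Bernoulli sum in $(a,b,c,n)\in\N^4$, and it equals $[ab=c]$ whenever
$n\geqslant ab$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas \ref{l1} and \ref{l2}. For $N,c\in\N$ we
have
\begin{equation}\label{inv}
\sum_{k\geqslant c}(-1)^{k-c}\binom kc\binom Nk=[N=c],
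\end{equation}
by comparing the coefficients of $t^c$ in $\sum_k\binom Nk(t-1)^k=t^N$. The
summands with $k>N$ vanish. Take $N=ab$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Write $D=D_1-D_2$, where $D_1$ and $D_2$ are nonzero polynomials with
coefficients in $\N$. Both can be computed from $1,x_1,\ldots,x_r$ by additions
and multiplications. Introduce a new variable for the constant $1$ and for each
intermediate result, and equate the two final results. This gives a system in
variables $x_1,\ldots,x_t$ which is solvable in $\N^t$ if and only if $D$ has a
zero in $\N^r$. It consists of a set $\mathcal L$ of linear equations and of
equations
\[
x_{a_i}x_{b_i}=x_{c_i}\qquad(i=1,\ldots,s).
\]
Define
\[
F(m,n)=\sum_{\substack{0\leqslant x_1,\ldots,x_t\leqslant m\\
\mathbf x\text{ satisfies }\mathcal L}}\
\prod_{i=1}^s\delta(x_{a_i},x_{b_i},x_{c_i};n).
\]
By Lemmas \ref{l1} and \ref{l3} this is a Bernoulli sum. If $n\geqslant m^2$,
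then $n\geqslant x_{a_i}x_{b_i}$ throughout the sum, and so $F(m,n)$ is the
number of solutions of the system in $\{0,\ldots,m\}^t$. Both (i) and (ii)
follow.
\end{proof}

\begin{lemma}\label{l4}
Let $p$ be a prime, and let $z$ be a power of $p$.

{\rm(i)} For $h\in\N$ the number $C_h=(ph)!/\bigl(h!\,((p-1)h+1)!\bigr)$ is an
integer, and
\[
C_h\equiv[\,(p-1)h+1\text{ is a power of }p\,]\pmod p.
\]

{\rm(ii)} For $k>0$ we have $\binom zk\equiv[k=z]\pmod p$.

{\rm(iii)} For $N\in\Z$ we have $\binom{N-1}{z-1}\equiv[z\mid N]\pmod p$.
\end{lemma}

\begin{proof}
(i) The equation $C(t)=1+tC(t)^p$ has a unique solution in $\Z[[t]]$, and its
coefficients are the Fuss--Catalan numbers $C_h$ by Lagrange inversion. Modulo
$p$ the equation becomes $C(t)\equiv1+tC(t^p)$. Iterating it, we find that
$C(t)\equiv\sum_{j\geqslant0}t^{(p^j-1)/(p-1)}$.

(ii) This follows from $(1+t)^z\equiv1+t^z\pmod p$.

(iii) By the same congruence, the coefficient of $t^{z-1}$ in the power series
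$(1+t)^{N-1}$ depends modulo $p$ only on $N$ modulo $z$. For
$1\leqslant N\leqslant z$ this coefficient is $[N=z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $p$ be a prime divisor of $q$. Choose an integer $K\geqslant\max(r,1)$ such
that
\begin{equation}\label{K}
|D(\mathbf x)|<y^K\quad\text{whenever }y\geqslant2\text{ and }
0\leqslant x_1,\ldots,x_r<y.
\end{equation}
It is enough that $2^{K-\deg D}$ exceed the sum of the absolute values of the
coefficients of $D$. Put $c(\mathbf x,y)=x_1+x_2y+\cdots+x_ry^{r-1}$. With $y$
standing for the linear form $(p-1)h+1$, define
\[
b(n)=\sum_{h=1}^n\ \sum_{z\leqslant n<2z}\ \sum_{0\leqslant x_1,\ldots,x_r<y}
C_h\binom{y^K}z\binom{n-c(\mathbf x,y)-1}{z-1}\binom{D(\mathbf x)-1}{z-1}.
\]
Every summand is an integer, and $b(n)$ is a Bernoulli sum by Lemmas \ref{l1}
and \ref{l2}.

We examine the four factors of a summand in turn, using Lemma \ref{l4}. The first
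vanishes modulo $p$ unless $y$ is a power of $p$. In that case the second
vanishes modulo $p$ unless $z=y^K$. Assume both conditions. Then
$0\leqslant c(\mathbf x,y)<y^r\leqslant z$, and hence $0<n-c(\mathbf x,y)<2z$. So
the third factor is congruent to $[\,n=z+c(\mathbf x,y)\,]$. By \eqref{K}, the
fourth is congruent to $[D(\mathbf x)=0]$. Thus a summand is congruent to $1$ if
\begin{equation}\label{cond}
y\text{ is a power of }p,\qquad z=y^K,\qquad n=z+c(\mathbf x,y),\qquad
D(\mathbf x)=0,
\end{equation}
and to $0$ otherwise.

For a given $n$, at most one summand satisfies \eqref{cond}. In fact, there is at
most one power $z$ of $p$ with $z\leqslant n<2z$. It determines $y$, and then
$x_1,\ldots,x_r$ are the digits of $n-z$ in base $y$.

If $D$ has no zero in $\N^r$, then $p\mid b(n)$ for all $n$. If $D(\mathbf x)=0$
with $\mathbf x\in\N^r$, choose a power $y\geqslant p$ of $p$ exceeding every
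$x_i$, and put $n=y^K+c(\mathbf x,y)$. Then exactly one summand satisfies
\eqref{cond}, and $b(n)\equiv1\pmod p$. Therefore $a(n)=(q/p)\,b(n)$ has the
required property.
\end{proof}

For Theorem \ref{t3} we cannot use \eqref{power}. The unknowns of the Diophantine
equation will instead be the summation variables in Euler's formula
\begin{equation}\label{euler}
\frac{(-1)^{k-1}B_{2k}}{2\,(2k)!}=\sum_{m=1}^\infty\frac1{(2\pi m)^{2k}}
\qquad(k\geqslant1).
\end{equation}
Let $W=Y_0Y_1\cdots Y_s$, and define a linear functional $\Lambda$ on the ideal
generated by $W$ in $\Q[Y_0,\ldots,Y_s]$ by
\[
\Lambda\bigl(Y_0^{k_0}\cdots Y_s^{k_s}\bigr)
=\prod_{i=0}^s\frac{(-1)^{k_i-1}B_{2k_i}}{2\,(2k_i)!}
\qquad(k_0,\ldots,k_s\geqslant1).
\]

\begin{lemma}\label{l5}
{\rm(i)} For $P\in\Q[Y_0,\ldots,Y_s]$ we have
\[
\Lambda(WP)=\sum_{m_0,\ldots,m_s\geqslant1}
(WP)\bigl((2\pi m_0)^{-2},\ldots,(2\pi m_s)^{-2}\bigr),
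\]
and this series converges absolutely.

{\rm(ii)} For fixed $P_1,\ldots,P_t\in\Q[Y_0,\ldots,Y_s]$, the function
$\Lambda(WP_1^{n_1}\cdots P_t^{n_t})$ is a pure Bernoulli sum in
$(n_1,\ldots,n_t)$.
\end{lemma}

\begin{proof}
For a monomial $P$, part (i) is a product of $s+1$ copies of \eqref{euler}, and
the general case follows by linearity. For (ii), expand each $P_j^{n_j}$ by the
multinomial theorem. The exponent of each $Y_i$ is then a linear form in the
summation variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We may assume that $r\geqslant1$. Substitute
$x_i=\sum_{j=1}^4(\xi_{ij}-\xi'_{ij})^2$ in $D$, and call the resulting
polynomial in $s=8r$ variables $D^*$. By Lagrange's four-square theorem, $D$ has
a zero in $\N^r$ if and only if $D^*$ has a zero in nonzero integers. Define
$f\in\Z[X_1,\ldots,X_s]$ by
\[
f(t_1^2,\ldots,t_s^2)=\prod_{\varepsilon_1,\ldots,\varepsilon_s\in\{\pm1\}}
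D^*(\varepsilon_1t_1,\ldots,\varepsilon_st_s).
\]
Let $Z$ be the set of tuples $\mathbf m=(m_0,\ldots,m_s)$ of positive integers
with $m_0=1$ and $f(m_1^2,\ldots,m_s^2)=0$. Then (a) says that $Z$ is empty.

Let $d\geqslant1$ be an integer bounding the degree of $f$ in each variable, and
put
\[
V=(Y_1\cdots Y_s)^d,\qquad Q=V\,f(Y_0/Y_1,\ldots,Y_0/Y_s).
\]
Then $Q$ is a homogeneous polynomial of degree $sd$ with integer coefficients.
Let $C$ be a positive integer not less than the sum of the absolute values of
these coefficients.

From now on we evaluate polynomials at $Y_i=\eta/m_i^2$, where
$\eta=(2\pi)^{-2}$ and the $m_i$ are positive integers. Note that
$1/40<\eta<1/39$ and $|Q|\leqslant C\eta^{sd}$. When $m_0=1$ we have
$Q=Vf(m_1^2,\ldots,m_s^2)$. Hence
\begin{equation}\label{gap}
Q=0\ \text{ if }\mathbf m\in Z,\qquad
|Q|\geqslant V\ \text{ if }m_0=1\text{ and }\mathbf m\notin Z.
\end{equation}

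(1) We first construct $u(n)$. Put
\[
A=Q^2+V^2(1-64Y_0),\qquad R=2C^2Y_0^{2sd}-Q^2,\qquad
u(n)=\Lambda(WAR^{2n}).
\]
By Lemma \ref{l5}(ii), $u(n)$ is a pure Bernoulli sum. The number $1-64Y_0$ is
positive if $m_0\geqslant2$, and lies in $(-1,0)$ if $m_0=1$. So \eqref{gap}
shows that $A<0$ on $Z$ and $A>0$ off $Z$. With $\rho=2C^2\eta^{2sd}$ we have
\[
\frac R\rho=m_0^{-4sd}-\frac{Q^2}\rho
\qquad\text{and}\qquad 0\leqslant\frac{Q^2}\rho\leqslant\frac12.
\]
Hence $R/\rho=1$ on $Z$, $|R/\rho|<1$ off $Z$, and $R>0$ whenever $m_0=1$.

If $Z$ is empty, then the series for $u(n)$ in Lemma \ref{l5}(i) has nonnegative
terms, and those with $m_0=1$ are positive. So (a) implies (b), and (b) trivially
implies (c). If $Z$ is not empty, then by dominated convergence
\[
\lim_{n\to\infty}\rho^{-2n}u(n)=\sum_{\mathbf m\in Z}WA<0.
\]
So (c) implies (a).

(2) Now we construct $w(n)$. For $0\leqslant t\leqslant1$ let
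\[
\beta_n(t)=\sum_{j=n+1}^{2n+1}\binom{2n+1}jt^j(1-t)^{2n+1-j}.
\]
This is the probability of a majority of successes in $2n+1$ independent trials,
each succeeding with probability $t$. Two further trials reverse the majority
only if it had margin one and both go against it. Therefore
\[
\beta_{n+1}(t)-\beta_n(t)=\binom{2n+1}n\bigl(t(1-t)\bigr)^{n+1}(2t-1),
\]
and $\beta_n(t)$ is monotone in $n$. By the law of large numbers it tends to $1$
if $t>1/2$, and to $0$ if $t<1/2$. Now $32Y_0$ lies in $(1/2,1)$ if $m_0=1$, and
in $(0,1/2)$ otherwise. So, for each $\mathbf m$, the quantity
\[
G_n=\beta_n(32Y_0)\bigl(1-Q^2/C^2\bigr)^n
\]
is a product of two monotone sequences in $[0,1]$, and it tends to
$[\mathbf m\in Z]$. In particular $G_0+\sum_{n\geqslant1}|G_n-G_{n-1}|\leqslant3$.

Put $w(0)=\Lambda(WG_0)$ and $w(n)=\Lambda(WG_n)-\Lambda(WG_{n-1})$ for $n>0$.
This is a pure Bernoulli sum by Lemmas \ref{l1}(i) and \ref{l5}(ii). Lemma
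\ref{l5}(i) and dominated convergence give
\[
\sum_{n=0}^\infty|w(n)|\leqslant3\Lambda(W)\qquad\text{and}\qquad
\sum_{n=0}^\infty w(n)=\sum_{\mathbf m\in Z}W.
\]
As $W>0$, we see that (d) is equivalent to (a). The last assertion of the theorem
follows from the DPRM theorem.
\end{proof}

\section{Final remarks}

Identity \eqref{id2} contains a single sum with a natural boundary. We now allow
any number of them. Let $\mathcal C$ be the smallest class of functions
$\N^s\to\Q$ $(s=0,1,2,\ldots)$ which contains the Bernoulli sums and is closed
under addition, multiplication, substitution of linear forms with coefficients in
$\N$ for the variables, and \emph{terminating summation}. The last condition
means that if $G(\mathbf x,k)\in\mathcal C$ vanishes for all large $k$ when
$\mathbf x$ is fixed, then $\sum_{k\geqslant0}G(\mathbf x,k)\in\mathcal C$.

A function $\N^s\to\Q$ is \emph{arithmetical} if its graph, under the usual
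coding of rationals, is first-order definable in $(\N,+,\times)$. By Post's
theorem this means that it is computable from some iterated halting problem
$\emptyset^{(j)}$.

\begin{theorem}\label{t4}
The class $\mathcal C$ consists exactly of the arithmetical functions. In
particular it contains every computable function.
\end{theorem}

We use two known results. The first is due to Matiyasevich \cite{Ma1} (see also
\cite{JM}). For every recursively enumerable set $X\subseteq\N^s$ there is an
equation $E(\mathbf x,\mathbf z)=E'(\mathbf x,\mathbf z)$, built from variables
and elements of $\N$ by addition, multiplication and exponentiation, which has
exactly one solution $\mathbf z\in\N^t$ if $\mathbf x\in X$, and none otherwise.
The second is Shoenfield's limit lemma \cite{Sh}. If $f(\mathbf x)$ is computable
from $\emptyset^{(j+1)}$, then there is a function $g(\mathbf x,k)$, computable
from $\emptyset^{(j)}$, such that for each $\mathbf x$ we have
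$g(\mathbf x,k)=f(\mathbf x)$ for all large $k$.

\begin{lemma}\label{l6}
The characteristic function of every recursively enumerable subset of $\N^s$
belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
By \eqref{inv} and Lemma \ref{l2}, $[ab=c]$ belongs to $\mathcal C$. Hence so does
\[
a^{bl}=\sum_{c\geqslant0}[bl=c]\,a^c.
\]
Taking $y=N+1$ in \eqref{schl} and expanding in powers of $N$, we get
$\binom Nk=\sum_{l\geqslant0}A(k,l)N^l$, where $A(k,l)$ is a Bernoulli sum which
vanishes for $l>2k$. Thus $\binom{a^b}k=\sum_{l\geqslant0}A(k,l)a^{bl}$ belongs to
$\mathcal C$, and by \eqref{inv} so does $[a^b=c]$.

Given $X$, introduce a new variable for each intermediate result in
Matiyasevich's equation. We obtain a system of linear equations and equations of
the forms $ab=c$ and $a^b=c$. It has exactly one solution if $\mathbf x\in X$,
and none otherwise. The product of the truth values of its equations belongs to
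$\mathcal C$. Sum this product successively over all the variables other than
$\mathbf x$. Each sum has at most one nonzero summand, and the result is
$[\mathbf x\in X]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Bernoulli sums are computable, and the operations defining $\mathcal C$ preserve
arithmetical definability. So every function in $\mathcal C$ is arithmetical.

Conversely, let $f$ be computable. Write $f=(f_1-f_2)/(f_3+1)$ with computable
functions $f_i:\N^s\to\N$. Then
\[
f(\mathbf x)=\sum_{a\geqslant0}\sum_{b\geqslant0}\sum_{c\geqslant0}
\frac{a-b}{c+1}\,
\bigl[(a,b,c)=(f_1(\mathbf x),f_2(\mathbf x),f_3(\mathbf x))\bigr]
\]
belongs to $\mathcal C$ by Lemma \ref{l6}. Suppose that $\mathcal C$ contains all
functions computable from $\emptyset^{(j)}$, and let $f$ be computable from
$\emptyset^{(j+1)}$. With $g$ as in the limit lemma,
\[
f(\mathbf x)=g(\mathbf x,0)+
\sum_{k\geqslant0}\bigl(g(\mathbf x,k+1)-g(\mathbf x,k)\bigr),
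\]
and this sum terminates. Hence $f\in\mathcal C$, and induction on $j$ finishes
the proof.
\end{proof}

Finally, we return to the case left open in Section 1. Suppose that some
Bernoulli sum $H(m,n)$ vanished for $n<m^2$ but, for each $m$, not for all $n$.
Multiplying it by the sum $F(m,n)$ of Theorem \ref{t1} would then make identities
with linear limits undecidable too. Modulo a prime, this role is played by the
factor $C_h\binom{y^K}z$ in the proof of Theorem \ref{t2}. We do not know whether
such a sum exists over $\Q$.

\end{document}
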